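\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\spec}{Spec}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Kodaira dimension and Chern slopes of Koll\'ar surfaces]{Kodaira dimension, minimal models and Chern slopes of Koll\'ar surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Koll\'ar surface
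$$(x_1^{a_1}x_2+x_2^{a_2}x_3+x_3^{a_3}x_4+x_4^{a_4}x_1=0)\subset \P(w_1,w_2,w_3,w_4)$$
is birational to a cyclic cover of $\P^2$, of some degree $w^*$, branched along four lines. Urz\'ua and Y\'a\~nez classified those with $p_g\le 1$. They also showed that for a large prime $w^*$ a generic one is of general type, with Chern slope close to $1$. We treat all Koll\'ar surfaces, with no genericity assumption and no condition on $w^*$.
\begin{itemize}
\item[(a)] We determine the Kodaira dimension. The non-rational Koll\'ar surfaces are of general type, except for exactly eight elliptic families.
\item[(b)] We construct the minimal model $S$, and give closed formulas for $K_S^2$ and $e(S)$.
\item[(c)] We find all limits of the slopes $K_S^2/e(S)$. They form a closed set of rational numbers, which accumulates exactly at $1$, $1-1/k$ and $1-2/k^2$ for $k\ge2$. We characterize the sequences whose slopes tend to $1$, and find the typical rate.
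\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

All varieties are defined over $\C$. Take positive integers $a_1,\dots,a_4$, indexed modulo $4$, with $(a_1,a_3)\neq(1,1)$ and $(a_2,a_4)\neq(1,1)$. Put
$$W_i:=a_{i+1}a_{i+2}a_{i+3}-a_{i+2}a_{i+3}+a_{i+3}-1,\qquad w^*:=\gcd(W_1,\dots,W_4),\qquad w_i:=W_i/w^*.$$
The associated \textit{Koll\'ar surface} \cite{Ko08} is
$$X=X(a_1,a_2,a_3,a_4):=(x_1^{a_1}x_2+x_2^{a_2}x_3+x_3^{a_3}x_4+x_4^{a_4}x_1=0)\subset \P(w_1,w_2,w_3,w_4).$$
It is rational when $w^*=1$ \cite[Thm.~39]{Ko08}. From now on we write $n:=w^*$ and assume $n>1$. Congruences are modulo $n$. The residues
$$\mu=(\mu_1,\mu_2,\mu_3,\mu_4)\equiv(a_2a_3a_4,\,-a_3a_4,\,a_4,\,-1)$$
are units with sum $0$. We call $\mu$ the \textit{type} of $X$. Two types are \textit{equivalent} if they differ by a permutation and multiplication by a unit.

Urz\'ua and Y\'a\~nez \cite{UY18} showed that $X$ is birational to the $n$-th root cover of $\P^2$ branched along four general lines with multiplicities $\mu_i$. Let $Y$ be the minimal resolution of this cover. When $X$ is not rational, let $S$ be its smooth minimal model, and let $e(S)$ be the topological Euler characteristic. The main theorem of \cite{UY18} has three parts: $p_g=0$ exactly when $X$ is rational; $p_g=1$ exactly when $S$ is a K3 surface; and for generic $\mu$ and prime $n\to\infty$, the surface $S$ is of general type with $K_S^2/e(S)\to1$. That paper also exhibits one family of Kodaira dimension $1$. It does not decide the Kodaira dimension of an arbitrary Koll\'ar surface with $p_g\ge2$. We do so in Section \ref{s3}.

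\begin{theorem}\label{A}
A Koll\'ar surface fails to be of general type if and only if $\mu_i+\mu_j\equiv0$ for some $i\neq j$ (the rational case), or its type is equivalent to one in Table \ref{T1}. For the types in the table, the Kodaira dimension is $-\infty$, $0$ or $1$ according as $p_g=0$, $p_g=1$ or $p_g\geq2$. It is $1$ whenever $n>20$.
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
 & $\mu$ & Condition on $n$ & $p_g$ is the number of $t\in\Z$ with\\
\hline
I & $(1,1,1,-3)$ & $3\nmid n$ & $0<t<n/3$\\
II & $(1,1,2,-4)$ & $2\nmid n$ & $0<t<n/4$\\
III & $(1,2,3,-6)$ & $\gcd(n,6)=1$ & $0<t<n/6$\\
IV & $(1,3,-2,-2)$ & $\gcd(n,6)=1$ & $n/3<t<n/2$\\
V & $(1,4,-2,-3)$ & $\gcd(n,6)=1$ & $n/4<t<n/3$\\
VI & $(1,6,-3,-4)$ & $\gcd(n,6)=1$ & $n/6<t<n/4$\\
VII & $(1,1,\frac n2-1,\frac n2-1)$ & $4\mid n$ & $0<t<n/2$, $t$ odd\\
VIII & $(1,-3,\frac n2-1,\frac n2+3)$ & $4\mid n$, $3\nmid n$ & $n/6<t<n/3$, $t$ odd\\
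\hline
\end{tabular}
\medskip
\caption{The eight families. The one found in \cite{UY18} is VII.}\label{T1}
\end{table}

The surface $Y$ is often far from minimal: the number of curves contracted by $Y\to S$ can grow linearly in $n$. In Section \ref{s4} we find these curves. For a rational number $0<x<1$, write the Hirzebruch--Jung continued fraction $1/x=[b_1,\dots,b_\ell]$, with all $b_k\geq 2$, and set
$$\ell(x):=\ell,\qquad h(x):=\sum_{k=1}^{\ell}(b_k-1).$$
For $i\ne j$ define $0<q_{ij}<n$ by $q_{ij}\mu_i+\mu_j\equiv0$. Put $\ell_{ij}:=\ell(q_{ij}/n)$ and $h_{ij}:=h(q_{ij}/n)$.

Suppose that $X$ is not rational. Fix $i$, and let $a\ge b\ge c$ be the three numbers $q_{ij}$. Then $c\geq2$, and $a+b+c$ is $n+1$ or $2n+1$. In the second case set $r_i:=0$. In the first case set
$$r_i:=h(\theta_i),\quad\text{where $\theta_i$ is the fraction of least denominator with }\ \frac an<\theta_i<1-\frac bn .$$

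\begin{theorem}\label{B}
For every non-rational Koll\'ar surface, the exceptional locus of $Y\to S$ is a disjoint union of chains of $r_1$, $r_2$, $r_3$ and $r_4$ curves. Consequently
$$e(S)=n+2+\sum_{i<j}\ell_{ij}-\sum_i r_i,\qquad K_S^2=n-4-\sum_{i<j}(h_{ij}-\ell_{ij})+\sum_{r_i>0}(r_i+1).$$
\end{theorem}

Section \ref{s5} applies this to geography. Let $\Lambda$ be the set of limits of $K_S^2/e(S)$ along sequences of non-rational Koll\'ar surfaces with $n\to\infty$. Let $\lambda(\mu)$ be the least value of $|x|+|y|$ over all relations $x\mu_i+y\mu_j\equiv0$ with $i\ne j$ and $(x,y)\ne(0,0)$.

\begin{theorem}\label{C}
The following hold for non-rational Koll\'ar surfaces.
\begin{itemize}
\item[(a)] We always have $e(S)-K_S^2\ge 2+2\log_2n$, and $e(S)-K_S^2=O(\log n)$ along an infinite sequence. As $n\to\infty$ through all integers, a proportion tending to $1$ of the types modulo $n$ are non-rational and satisfy
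$$\frac{K_S^2}{e(S)}=1-\Big(\frac{72}{\pi^2}+o(1)\Big)\frac{\log n\,\log\log n}{n}.$$
\item[(b)] Along any sequence, $K_S^2/e(S)\to1$ if and only if $\lambda(\mu)\to\infty$.
\item[(c)] The set $\Lambda$ is closed and consists of rational numbers, given explicitly by Theorem \ref{limits}. Its two smallest elements are $0$ and $\frac15$. Its accumulation points are exactly
$$1,\qquad 1-\frac1k,\qquad 1-\frac2{k^2}\qquad(k=2,3,\dots).$$
\end{itemize}
\end{theorem}

We use the cases $p_g\le1$ of \cite{UY18} as input. The study of Chern slopes of root covers through continued fractions is due to Urz\'ua \cite{Urz10,Urz15}. The generic statement in \cite{UY18} rests on his asymptotic bound for the number of contracted curves, which Theorem \ref{B} replaces here by an exact count. For any nondegenerate toric hypersurface, Batyrev \cite{Bat20} expresses the Kodaira dimension and the canonical volume through the Fine interior of the Newton polytope; see also \cite{Boh24}. This gives an algorithm for each individual $\mu$, but not the list or the formulas above, and we do not use it. Heijne \cite{Hei12} reduced four-term curves of genus one over $\C(t)$ to twelve polygons, and we use this idea in Section \ref{s3}.

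\section{Root covers and continued fractions}\label{s2}

In $\P^2=\{y_1+y_2+y_3+y_4=0\}\subset\P^3$ let $L_i:=\{y_i=0\}$. Let $Y'$ be the normalization of $\P^2$ in the field obtained by adjoining an $n$-th root of $\prod_i(y_i/y_4)^{\mu_i}$. Equivalent types give isomorphic surfaces $Y'$. Let $Y\to Y'$ be the minimal resolution, and let $f\colon Y\to\P^2$ be the composition. We quote the following from \cite[Cor.~2.4, Cor.~5.2, Thm.~6.3, Thm.~6.6]{UY18}, with the numbering of its first arXiv version.

\begin{theorem}[Urz\'ua--Y\'a\~nez]\label{UY}\mbox{}
\begin{itemize}
\item[(1)] $X$ is birational to $Y$. Any four units modulo $n$ with sum $0$ form, up to equivalence, the type of a Koll\'ar surface with $w^*=n$.
\item[(2)] $p_g=0$ if and only if $X$ is rational, if and only if $\mu_i+\mu_j\equiv0$ for some $i\ne j$.
\item[(3)] $p_g=1$ if and only if $X$ is birational to a K3 surface. Up to equivalence this happens for eight types. They have $n=4,5,7,11,13,17,19,20$ and, respectively,
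\begin{gather*}
\mu=(3,3,3,3),\ (2,2,2,4),\ (2,2,4,6),\ (2,3,7,10),\\
(2,3,9,12),\ (2,3,13,16),\ (2,5,13,18),\ (3,7,11,19).
\end{gather*}
\end{itemize}
\end{theorem}

Let $\ee_1,\dots,\ee_4$ be the standard basis of $\Z^4$, and let $\one:=\sum_i\ee_i$. Define
$$N:=\Big\{\nu\in\Z^4:\sum_i\nu_i\mu_i\equiv0\Big\},\qquad N_{ij}:=N\cap(\Z\ee_i+\Z\ee_j).$$
Then $\one\in N$, and $N_{ij}$ has the basis $n\ee_i$, $q_{ij}\ee_i+\ee_j$. Let $D\subset Y$ be the reduced preimage of the four lines. For a component $C$ of $D$, let $\nu(C)\in N$ be the vector of multiplicities of $C$ in $f^*L_1,\dots,f^*L_4$.

The divisor $D$ consists of four curves $L_i'$, with $L_i'\to L_i$ an isomorphism, and six \textit{Hirzebruch--Jung chains}; see \cite[III \S5]{BHPV04}. The chain $E_1,\dots,E_\ell$ over $L_i\cap L_j$ joins $E_0=L_i'$ to $E_{\ell+1}=L_j'$. If $n/q_{ij}=[b_1,\dots,b_\ell]$, then $E_k^2=-b_k$ for $1\le k\le\ell$, and
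$$\nu(E_0)=n\ee_i,\qquad\nu(E_1)=q_{ij}\ee_i+\ee_j,\qquad\nu(E_{k-1})+\nu(E_{k+1})=b_k\nu(E_k).$$
From $E_0$ to $E_{\ell+1}$ the $i$-th coordinate of $\nu$ decreases strictly from $n$ to $0$, and the $j$-th coordinate increases strictly from $0$ to $n$. We put
$$\Phi:=\sum_{C\subset D}(K_Y\cdot C+1).$$
The next lemma restates the invariants of \cite[Prop.~5.6]{UY18} in the form that we need.

\begin{lemma}\label{invY}
For each $i$ we have $\sum_{j\ne i}q_{ij}=1-n{L_i'}^2$, so that ${L_i'}^2\in\{-1,-2\}$. Moreover
$$e(Y)=n+2+\sum_{i<j}\ell_{ij},\qquad K_Y^2=n-4-K_Y\cdot D,\qquad e(Y)-K_Y^2=2+\Phi,$$
and $0\le\Phi-\sum_{i<j}h_{ij}\le4$.
\end{lemma}

\begin{proof}
The first equality says that $f^*L_i\cdot L_i'=1$. The complement of the four lines has Euler characteristic $1$, and $e(D)=2+\sum\ell_{ij}$. This gives $e(Y)$. The map $f$ is locally toric, so $K_Y+D\sim f^*(K_{\P^2}+\sum L_i)\sim f^*L_1$. Hence $K_Y\cdot f^*L_1=n-4$, which gives $K_Y^2$. The rest follows by adjunction.
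\end{proof}

To describe the canonical forms, set
$$M:=\Z^4+\Z\,\frac{\mu}{n},\qquad M_d:=\Big\{x\in M:\sum_i x_i=d\Big\}.$$
Then $U:=Y\setminus D$ is the hypersurface $\sum y_i=0$ in the torus $\spec\C[M_0]$. Its Newton polytope is the tetrahedron with vertices $\ee_i$ in the affine lattice $M_1$. It is nondegenerate, because its exponents are affinely independent.

We recall Khovanskii's results \cite{Kho77,Kho78}. A general Laurent polynomial with given monomials is nondegenerate. A nondegenerate hypersurface with full-dimensional Newton polytope, in a torus of dimension at least $2$, is irreducible. The regular top forms on its smooth compactifications have a basis of monomial residues, indexed by the interior lattice points of the polytope. Thus $H^0(K_Y)$ has a basis
\begin{equation}\label{forms}
\{\omega_x:\ x\in M_1,\ x_i>0\text{ for all }i\},\qquad\text{with }\ \omega_x/\omega_{x'}=y^{x-x'},
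\end{equation}
and each $\omega_x$ has no zeros on $U$.

Finally we collect some classical facts on continued fractions. A reduced fraction $0<q/n<1$ has a regular expansion $[0;d_1,\dots,d_m]$ with $m$ even. The Hirzebruch--Jung expansion of $n/q$ is
$$[d_1+1,\underbrace{2,\dots,2}_{d_2-1},d_3+2,\underbrace{2,\dots,2}_{d_4-1},\dots,d_{m-1}+2,\underbrace{2,\dots,2}_{d_m-1}];$$
see \cite[\S2]{PP07}. Therefore
\begin{equation}\label{evenodd}
\ell(q/n)=\sum_{k\text{ even}}d_k,\qquad h(q/n)-\ell(q/n)=\sum_{k\text{ odd}}d_k-1.
\end{equation}
We also have $\prod d_k\le n$ and $m=O(\log n)$. Let $p_k/v_k$ be the convergents, and let $u_k:=qv_k-np_k$. For $0\le k<m$ the sign of $u_k$ is $(-1)^k$, and
\begin{equation}\label{conv}
d_{k+1}\le\frac{n}{|u_k|v_k}\le d_{k+1}+2.
\end{equation}
When $q=q_{ij}$, the vector $u_k\ee_i+v_k\ee_j$ lies in $N_{ij}$.

\section{Koll\'ar surfaces which are not of general type}\label{s3}

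We prove Theorem \ref{A} by studying the pencils on $U$ defined by characters of the torus.

\begin{lemma}[cf. {\cite[\S3]{Hei12}}]\label{pencil}
Let $\pi\colon M_1\to\Z^2$ be a surjective affine map, and let $P_i:=\pi(\ee_i)$. Let $\tau$ be the character given by a generator of the kernel of the linear part of $\pi$. Then the general fiber of $\tau\colon U\to\C^*$ is irreducible. Its geometric genus is the number of interior lattice points of the convex hull of $P_1,\dots,P_4$.
\end{lemma}

\begin{proof}
In suitable coordinates $(\tau,v)\in\C^*\times(\C^*)^2$, the equation of $U$ is $\sum_i\tau^{k_i}v^{P_i}=0$. The four vectors $(1,P_i,k_i)$ are linearly independent. Hence the map $(z,v,\tau)\mapsto(z\,v^{P_i}\tau^{k_i})_i$ from $(\C^*)^4$ to itself is surjective. So, after rescaling the equation and the variables, the general fiber is a general curve with the monomials $v^{P_i}$. Khovanskii's results now apply.
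\end{proof}

Up to affine equivalence there are sixteen lattice polygons with exactly one interior lattice point, and twelve of them have at most four vertices \cite{Rab89}, \cite[\S4]{Hei12}. We place the interior point at the origin. Eight of the twelve are the convex hulls of the quadruples in Table \ref{T2}. The other four are the convex hulls of
\begin{equation}\label{bad}
\begin{aligned}
&(3,-1),(-1,1),(-1,-1),(0,0);&\qquad&(2,-1),(-1,2),(-1,-1),(0,0);\\
&(1,0),(1,1),(-1,1),(-1,-1);&&(1,1),(1,-1),(-1,1),(-1,-1).
\end{aligned}
\end{equation}
These twelve polygons are told apart by the number of vertices, the area, and whether or not they are parallelograms.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
 & $P_1,P_2,P_3,P_4$ & $nx$\\
\hline
I & $(1,0),(0,1),(-1,-1),(0,0)$ & $(t,\,t,\,t,\,n-3t)$\\
II & $(1,1),(-1,1),(0,-1),(0,0)$ & $(t,\,t,\,2t,\,n-4t)$\\
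III & $(-2,-3),(1,0),(0,1),(0,0)$ & $(t,\,2t,\,3t,\,n-6t)$\\
IV & $(-1,-1),(1,1),(1,0),(0,1)$ & $(t,\,3t-n,\,n-2t,\,n-2t)$\\
V & $(-1,-1),(0,1),(1,0),(-1,1)$ & $(t,\,4t-n,\,n-2t,\,n-3t)$\\
VI & $(2,-1),(-1,0),(0,1),(-1,-1)$ & $(t,\,6t-n,\,n-3t,\,n-4t)$\\
VII & $(1,0),(-1,0),(0,1),(0,-1)$ & $(t,\,t,\,\frac n2-t,\,\frac n2-t)$\\
VIII & $(2,-1),(0,1),(-1,-1),(-1,1)$ & $(t,\,n-3t,\,\frac n2-t,\,3t-\frac n2)$\\
\hline
\end{tabular}
\medskip
\caption{Polygons, and the solutions of $\sum x_i=1$, $\sum x_iP_i=0$.}\label{T2}
\end{table}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\mu$ be in Table \ref{T1}, and take the points $P_i$ from the same row of Table \ref{T2}. Then $\sum\mu_iP_i\equiv0$. So $x\mapsto\sum x_iP_i$ maps $M_1$ onto an affine sublattice of finite index in $\Z^2$. By Lemma \ref{pencil}, applied to this sublattice, $Y$ is covered by curves of genus at most $1$. Thus it is not of general type.

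An interior lattice point $x$ of the tetrahedron maps to an interior lattice point of the polygon, hence to the origin. So $nx$ is as in the last column of Table \ref{T2}. As $\mu_1=1$, such a point lies in $M$ exactly when $t\in\Z$ and $nx\equiv t\mu$. This congruence is automatic in rows I--VI, and it says that $t$ is odd in rows VII and VIII. By \eqref{forms} we obtain the values of $p_g$ in Table \ref{T1}. The assertions on the Kodaira dimension follow from Theorem \ref{UY}; note that no row has $\mu_i+\mu_j\equiv0$ when $n>20$.

Conversely, suppose that $X$ is neither rational nor of general type. If $p_g=1$, multiply the eight types of Theorem \ref{UY}(3) by $3,3,4,8,-1,-1,3,-1$ respectively. Up to order we get the rows I, I, II, III, V, V, VI, VIII.

Assume now that $p_g\ge2$, so that the Kodaira dimension is $1$. Take two points $x\ne x'$ as in \eqref{forms}. Let $\pi\colon M_1\to\Z^2$ be the projection along $x-x'$, with $\tau$ and $P_i$ as in Lemma \ref{pencil}. The function $\omega_x/\omega_{x'}$ is a nonzero power of $\tau$, and it is constant on the general fibers of the Iitaka fibration. Hence the general fiber of $\tau$ has genus $1$. By the lemma, the convex hull of the $P_i$ has exactly one interior lattice point, which we take as the origin.

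The vector $x-x'$ spans the space of affine relations among the $P_i$. It is not in $\Z^4$, because it is nonzero and its coordinates lie in $(-1,1)$. So it is congruent modulo $\Z^4$ to $k\mu/n$ with $k\not\equiv0$. Since the $\mu_i$ are units, none of its coordinates vanishes. Thus no three of the $P_i$ are collinear. They are therefore the vertices of a quadrilateral, or the vertices of a triangle together with the origin. Up to order and affine equivalence, they appear in Table \ref{T2} or in \eqref{bad}.

We have two more constraints. Since $M=M_0\oplus\Z\ee_1$, the linear map $x\mapsto\sum x_iP_i$ sends all of $M$ to $\Z^2$. Hence
\begin{equation}\label{cong}
\sum_i\mu_i\equiv0,\qquad\sum_i\mu_iP_i\equiv0.
\end{equation}
Also, as $\pi$ is surjective, the group $\Z^2/\langle P_i-P_j\rangle$ is a quotient of $M_0/(M_0\cap\Z^4)\simeq\Z/n$.

For the quadruples in \eqref{bad} this group is $\Z/2$, $\Z/3$, $\Z/2$ and $(\Z/2)^2$. The last one is not cyclic. In the first three cases $n$ is divisible by $2$, $3$, $2$, while \eqref{cong} gives
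$$2\mu_2+\mu_4\equiv0,\qquad3\mu_1+\mu_4\equiv0,\qquad\mu_1+2\mu_4\equiv0$$
respectively. This is impossible for units.

So the $P_i$ are in Table \ref{T2}. Normalize $\mu_1=1$. In rows I--VI the system \eqref{cong} has a unique solution, the one in Table \ref{T1}. In row VII it gives $\mu_2\equiv1$, $\mu_4\equiv\mu_3$ and $2(\mu_3+1)\equiv0$. In row VIII it gives $\mu_2\equiv-3$, $\mu_4\equiv2-\mu_3$ and $2(\mu_3+1)\equiv0$. Since $X$ is not rational, $\mu_3+1\not\equiv0$. So in both rows $n$ is even and $\mu_3\equiv\frac n2-1$. Finally, the conditions on $n$ in Table \ref{T1} say precisely that all the entries are units.
\end{proof}

\section{Explicit minimal model for Koll\'ar surfaces}\label{s4}

In this section $X$ is not rational. Thus $p_g\ge1$, and
\begin{equation}\label{nonrat}
\ee_i+\ee_j\notin N\quad\text{for all }i\ne j.
\end{equation}
In particular all $q_{ij}\geq2$. A curve and its image under a contraction are denoted by the same letter. To prove Theorem \ref{B}, we first follow the contractions that start at one curve $L_i'$. We then show that these processes do not interact.

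\subsection{Contraction around one line}
Fix $i$ with ${L_i'}^2=-1$. Name the other indices $j,k,l$ so that $c:=q_{il}$ is at most $a:=q_{ij}$ and at most $b:=q_{ik}$. Then $a+b+c=n+1$, and the open interval
$$I:=\Big(\frac an,\,1-\frac bn\Big)$$
has length $(c-1)/n>0$.

We run the Stern--Brocot procedure on $I$. It produces pairs of fractions $(s'/s,\,t'/t)$ with $st'-s't=1$ which enclose $I$. The first pair is $(0/1,1/1)$. If the mediant $(s'+t')/(s+t)$ lies in $I$, we stop. Otherwise the mediant replaces the left member if it is at most $a/n$, and the right member if it is at least $1-b/n$. The last mediant is the fraction of least denominator in $I$. The number of pairs is the sum of its regular partial quotients minus one \cite[\S4.5, \S6.7]{GKP94}. Exchanging $j$ and $k$ reflects the whole procedure by $x\mapsto1-x$. So by \eqref{evenodd} the number of pairs is $r_i$.

To each pair we attach the nonnegative integers
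$$\alpha:=as-ns',\qquad\beta:=bt-n(t-t').$$
From $a+b+c=n+1$ and $st'-s't=1$ we get
\begin{equation}\label{key}
n=t\alpha+s\beta+st(c-1).
\end{equation}
In fact $\alpha,\beta>0$. Indeed, $\alpha=0$ would give $n\mid s$, hence $t=1$ and $\beta=0$ by \eqref{key}, whereas $\beta=0$ implies $n\mid t$. The case $\beta=0$ is symmetric.

The mediant is at most $a/n$ exactly when $\alpha\ge\beta+t(c-1)$. In that case the next pair has the same $(\beta,t)$, and
\begin{equation}\label{step}
(\alpha,s)\ \text{ is replaced by }\ \big(\alpha-\beta-t(c-1),\ s+t\big).
\end{equation}
The symmetric statement holds on the right.

\begin{proposition}\label{local}
For $1\le p\le r_i$ there is a chain $T^{(p)}\subset D$ of $p$ curves which blows down to a smooth point $o$. It consists of $L_i'$ and initial segments of the Hirzebruch--Jung chains from $L_i'$ to $L_j'$ and to $L_k'$. Exactly three other components $A,B,C$ of $D$ meet it, one in each of the Hirzebruch--Jung chains at $L_i'$. Let $s,t,\alpha,\beta$ belong to the $p$-th pair. After contracting $T^{(p)}$ we have:
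\begin{itemize}
\item[(1)] $\nu(A)=\alpha\ee_i+s\ee_j$, $\ \nu(B)=\beta\ee_i+t\ee_k$, $\ \nu(C)=c\ee_i+\ee_l$.
\item[(2)] $A$ and $B$ are smooth, $C$ has multiplicity $\min(s,t)$ at $o$, and
$$A\cdot B=1,\qquad A\cdot C=t,\qquad B\cdot C=s.$$
\item[(3)] If $p<r_i$, then $A$ or $B$ is a $(-1)$-curve, and $T^{(p+1)}$ is obtained by adding it. If $p=r_i$, then none of $A,B,C$ is a $(-1)$-curve.
\end{itemize}
\end{proposition}

\begin{proof}
For $T^{(1)}=L_i'$, statements (1) and (2) are clear. Assume that they hold for $p$. Let $A^+$ be the component after $A$ in the direction of $L_j'$, and write $\nu(A^+)=\alpha^+\ee_i+s^+\ee_j$. Then $0\le\alpha^+<\alpha$. The push-forwards of $f^*L_i$, $f^*L_j$ and $f^*L_l$ are linearly equivalent. Intersecting them with $A$ gives
\begin{equation}\label{bal}
\alpha A^2+\alpha^++\beta+ct\ =\ sA^2+s^+\ =\ t.
\end{equation}
From this and the symmetric computation for $B$,
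$$-A^2=\Big\lceil\frac{\beta+t(c-1)}{\alpha}\Big\rceil,\qquad-B^2=\Big\lceil\frac{\alpha+s(c-1)}{\beta}\Big\rceil.$$
So $A^2=-1$ exactly when the mediant is at most $a/n$, and $B^2=-1$ exactly when it is at least $1-b/n$.

Suppose that $p<r_i$, and say $A^2=-1$. By \eqref{bal}, the pair $(\alpha^+,s^+)$ is the one in \eqref{step}. In particular $\alpha^+>0$, so $A^+\neq L_j'$. The curves $A^+,B,C$ meet $A$ with intersection numbers $1,1,t$. After contracting $A$, the curves $A^+$ and $B$ are smooth, $C$ has multiplicity $t$, and
$$A^+\cdot B=1,\qquad A^+\cdot C=t,\qquad B\cdot C=s+t.$$
This proves (1) and (2) for $p+1$.

Suppose that $p=r_i$. Then $A^2,B^2\le-2$. If $C$ is smooth, then $s=1$ or $t=1$; say $t=1$. In this case $B$ is the first curve of its chain, and each contracted curve met both $B$ and $C$ once. So $C^2-B^2$ has the same value as on $Y$, namely $\lceil n/b\rceil-\lceil n/c\rceil\le0$. Hence $C^2\le-2$.
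\end{proof}

\begin{corollary}\label{shape}
Suppose that $G\in\{A,B,C\}$ is smooth after contracting $T^{(p)}$. Then the other two curves can be named $B_*,C_*$ so that
$$\nu(G)=x\ee_i+y\ee_{j'},\qquad\nu(B_*)=\beta_*\ee_i+t_*\ee_{k'},\qquad\nu(C_*)=c_*\ee_i+\ee_{l'},$$
where $\{j',k',l'\}=\{j,k,l\}$ and all coefficients are positive, and so that
$$G\cdot B_*=1,\qquad G\cdot C_*=t_*,\qquad n=t_*x+y\big(\beta_*+t_*(c_*-1)\big).$$
\end{corollary}

\begin{proof}
For $G=A$ take $(B_*,C_*)=(B,C)$, and for $G=B$ take $(A,C)$. For $G=C$ we may assume $t=1$, and we take $(A,B)$. In each case the last equality is \eqref{key}.
\end{proof}

\subsection{The four contractions are independent}
A \textit{partial contraction} $Y\to Z$ is the contraction of pairwise disjoint sets $T_1,\dots,T_4$, where $T_i$ is empty or is one of the chains through $L_i'$ in Proposition \ref{local}. A component of $D$ that meets some $T_i$ without lying in it is not contracted, by disjointness. Note also that $T_i$ does not meet $L_j'$ for $j\neq i$.

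\begin{proposition}\label{indep}
Let $Y\to Z$ be a partial contraction. If a component $G$ of $D$ meets two of the $T_i$, then $G$ is not a $(-1)$-curve on $Z$.
\end{proposition}

\begin{proof}
Suppose that $G$ meets $T_1$ and $T_2$, and that it is a $(-1)$-curve on $Z$. Then $G$ lies over $L_1\cap L_2$. We write the elements of $N_{12}$ as pairs, and put $\nu(G)=(x,y)$. For $i=1,2$, Corollary \ref{shape} applied to $T_i$ gives curves $B_i,C_i$ and positive integers $\beta_i,t_i,c_i$. By \eqref{nonrat} we have $c_i\ge2$. Put
$$u_i:=\beta_i+t_i(c_i-1)\ge c_i .$$

The curves $B_1,C_1,B_2,C_2$ lie in four different Hirzebruch--Jung chains. They are the only other components of $D$ that meet $G$ on $Z$. Intersecting $G$ with the push-forwards of $f^*L_1$, $f^*L_2$ and $f^*L_3$, we get
$$-x+\beta_1+t_1c_1\ =\ -y+\beta_2+t_2c_2\ =\ t_1+t_2 .$$
That is,
\begin{equation}\label{uu}
u_1=x+t_2,\qquad u_2=y+t_1.
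\end{equation}
The vectors $v_i:=\nu(B_i)+t_i\nu(C_i)-t_i\one$ belong to $N_{12}$. Explicitly,
$$v_1=(u_1,-t_1),\qquad v_2=(-t_2,u_2),\qquad v_1+v_2=(x,y).$$
Their determinant is $u_1y+t_1x$, which equals $n$ by Corollary \ref{shape}. So they form a basis of $N_{12}$. Any $(z_1,z_2)\in N_{12}$ is therefore $g_1v_1+g_2v_2$, for integers $g_1,g_2$ with
\begin{equation}\label{coords}
ng_1=z_1u_2+z_2t_2,\qquad ng_2=z_1t_1+z_2u_1 .
\end{equation}
Write $\nu(C_1)=c_1\ee_1+\ee_l$ and $\nu(C_2)=c_2\ee_2+\ee_{l'}$, where $l,l'\in\{3,4\}$.

\medskip
\underline{Case $l=l'$:} Take $(z_1,z_2)=\nu(C_1)-\nu(C_2)=(c_1,-c_2)$. We have $c_1u_2>2t_2(c_2-1)\ge t_2c_2$, so $g_1\ge1$ by \eqref{coords}. In the same way $g_2\le-1$. Then $c_1=g_1u_1-g_2t_2>u_1\geq c_1$, a contradiction.

\medskip
\underline{Case $l\ne l'$:} Take $(z_1,z_2)=\nu(C_1)+\nu(C_2)-\one=(c_1-1,c_2-1)$. Now $g_1,g_2\ge1$. If $g_1>g_2$, then $c_1-1=(g_1-g_2)u_1+g_2x>u_1$, which is false. The case $g_2>g_1$ is symmetric. So $g_1=g_2$, and hence $c_1-1\ge x$ and $c_2-1\ge y$. Adding the two equations in \eqref{uu} gives
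$$x+y+t_1+t_2\ge\beta_1+\beta_2+t_1x+t_2y .$$
This can be rewritten as
$$(\beta_1-1)+(\beta_2-1)+(t_1-1)(x-1)+(t_2-1)(y-1)\le0.$$
Thus $\beta_1=\beta_2=1$. Applying \eqref{nonrat} to $\nu(B_i)$ gives $t_1,t_2\ge2$. Therefore $x=y=1$, and $\nu(G)$ contradicts \eqref{nonrat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $Y\to Z$ be a maximal partial contraction. By \eqref{forms}, the class $K_Z$ is represented by an effective divisor supported on the image of $D$. So a curve $G\subset Z$ with $K_Z\cdot G<0$ comes from $D$ and has $G^2<0$. By adjunction it is a $(-1)$-curve.

We claim that $T_i$ has $r_i$ components. If ${L_i'}^2=-2$, there is nothing to prove. If ${L_i'}^2=-1$, then $T_i$ is not empty, by maximality. Suppose that $T_i=T^{(p)}$ with $p<r_i$. The next curve $G$ becomes a $(-1)$-curve when we contract $T_i$ alone. By maximality it meets another $T_j$. Then $K_Z\cdot G\le-2$, which is impossible. This proves the claim.

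Now let $G$ be a component of $D$ that is not contracted. If it meets no $T_i$, then $G^2\le-2$. If it meets exactly one, then it is not a $(-1)$-curve on $Z$ by Proposition \ref{local}(3). If it meets two, the same holds by Proposition \ref{indep}. So $K_Z$ is nef and $Z=S$. The formulas follow from Lemma \ref{invY}, since
$$K_Y\cdot D=\sum_{i<j}(h_{ij}-\ell_{ij})-\#\{i:r_i>0\}.$$
\end{proof}

\begin{corollary}\label{gap}
We have $n\le e(S)\le7n$, and
$$2+\tfrac13\Phi\ \le\ e(S)-K_S^2\ =\ 2+\Phi-2\sum_i r_i\ \le\ 2+\Phi .$$
\end{corollary}

\begin{proof}
The number $e(S)$ is $n-2$ plus the number of components of $D$ that survive on $S$. Each of the six Hirzebruch--Jung chains has at most $n-1$ curves, and at least one of them survives. This gives the bounds on $e(S)$.

When a curve is contracted in Proposition \ref{local}, its intersection number with the rest of $D$ is at least $3$. So the sum of $K\cdot C+1$ over the components of $D$ drops by at least $3$ at each step. It starts at $\Phi$ and is nonnegative on $S$. Hence $\sum r_i\le\Phi/3$.
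\end{proof}

\begin{example}
For the smooth quintic $X(4,4,4,4)$ we have $n=51$, and $(a,b,c)=(35,13,4)$ for each $i$. Thus $\theta_i=5/7$ and $r_i=4$. Four chains are $[13,4]$ and two are $[2,2,7,2,2]$. Theorem \ref{B} gives $e(S)=53+18-16=55$ and $K_S^2=47-62+20=5$, as it must.

For $n=20$ and $\mu=(3,7,11,19)$ we find $\theta_i=3/5$ and $r_i=3$. Four chains are $[7,3]$ and two are $[2,6,2]$. So $e(S)=22+14-12=24$ and $K_S^2=16-32+16=0$, the invariants of a K3 surface.
\end{example}

\section{Theorems on Chern slopes}\label{s5}

By Theorem \ref{UY}(1), we may work with arbitrary quadruples of units with sum $0$. We continue to call them types.

\subsection{Slopes are smaller than $1$}
We need a result of Aistleitner, Borda and Hauke \cite[Thm.~1]{ABH22}. Let $n\ge3$ and $0<t\le\log n$. It says that the sum of the regular partial quotients of $q/n$ differs from $\frac{12}{\pi^2}\log n\log\log n$ by less than $t\log n$, for all but $O(\varphi(n)/t)$ units $q$.

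\begin{proof}[Proof of Theorem \ref{C}(a)]
\underline{The lower bound:} If $n/q=[b_1,\dots,b_\ell]$, then $n\le\prod b_k\le2^{h(q/n)}$. So $\Phi\ge6\log_2n$, and Corollary \ref{gap} gives $e(S)-K_S^2\ge2+2\log_2n$.

\medskip
\underline{The order $\log n$ is attained:} Let $\phi$ be the golden ratio. The units $1,\phi,\phi^3,-\phi^4$ of $\Z[\phi]$ have sum $0$. Let $g/g'$ run through the convergents of $\sqrt2$, and put $w:=g+g'\phi$. Since $\gcd(g,g')=1$, we have $\Z[\phi]/(w)\simeq\Z/n$ with $n=g^2+gg'-g'^2$. The number $g'$ and both real conjugates of $w$ have order of magnitude $\sqrt n$. Let $\mu$ be the image of the four units.

Suppose that $x\mu_i+y\mu_j\equiv0$, with $i\neq j$ and $0<|y|\le|x|$. Then
$$x\pm y\phi^d=w(z_0+z_1\phi),\qquad0<|d|\le4,$$
for integers $z_0,z_1$, not both zero. Using both real embeddings, we get $\max(|z_0|,|z_1|)\ll|x|/\sqrt n$. Comparing the coefficients of $\phi$ gives
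$$0<|gz_1+g'(z_0+z_1)|\ll|y|.$$
The partial quotients of $g/g'$ are bounded, so the middle term is $\gg g'/\max(1,|z_1|)$. Hence $|xy|\gg n$. In particular $\mu$ is not rational for large $n$. By \eqref{conv}, the partial quotients of all $q_{ij}/n$ are bounded. So $\Phi=O(\log n)$, and Corollary \ref{gap} applies.

\medskip
\underline{The typical value:} Choose $\mu$ uniformly among the types modulo $n$, and fix $i\ne j$. The probability that $q_{ij}=q$ is proportional to the number of ways of writing $q-1$ as a sum of two units. By the Chinese Remainder Theorem, its density with respect to the uniform measure on $(\Z/n)^*$ is a product of independent factors of mean $1$, one for each odd prime $p\mid n$. The factor at $p$ is proportional to $p-1$ if $p\mid q-1$, and to $p-2$ otherwise. Its second moment is $1+O(p^{-2})$. So the density has uniformly bounded second moment. By the Cauchy--Schwarz inequality, $q_{ij}$ avoids any given set of $o(\varphi(n))$ units with probability tending to $1$.

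We apply this to the exceptional set of \cite{ABH22} with $t=\sqrt{\log\log n}$, and to the units $q\le1+n/\log n$. The latter set has size $o(\varphi(n))$ because $\varphi(n)\gg n/\log\log n$. So, with probability tending to $1$, all $i\neq j$ satisfy
$$h_{ij}=\Big(\frac{12}{\pi^2}+o(1)\Big)\log n\log\log n,\qquad q_{ij}>1+\frac n{\log n}.$$
Such a type is not rational. In the Stern--Brocot procedure $\max(s,t)$ increases at each step. So \eqref{key}, for the last pair, gives $r_i\le\max(s,t)\le n/(c-1)\le\log n$. By Theorem \ref{B} and Corollary \ref{gap}, we get $e(S)\sim n$ and $e(S)-K_S^2\sim\frac{72}{\pi^2}\log n\log\log n$.
\end{proof}

\subsection{Limit slopes are rational}

\begin{definition}\label{deflim}
A \textit{limit type} is a quadruple $\xi=(\xi_1,\dots,\xi_4)$ of generators of an abelian group $\Gamma$ such that:
\begin{itemize}
\item[(1)] each $\xi_i$ has infinite order, $\sum\xi_i=0$, and $\xi_i+\xi_j\ne0$ for $i\ne j$;
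\item[(2)] the torsion subgroup of $\Gamma$ is cyclic, and for each prime $p$ dividing its order, some homomorphism $\Gamma\to\Z/p$ is nonzero on all four $\xi_i$.
\end{itemize}
\end{definition}

For instance, four nonzero integers with sum $0$, no two of them opposite, form a limit type.

For $i\ne j$, the relations $x\xi_i+y\xi_j=0$ form a cyclic subgroup of $\Z^2$. If it is zero, put $\epsilon_{ij}:=0$. Otherwise call a generator $(x,y)$ a \textit{basic relation}, and put $\epsilon_{ij}:=1/(xy)$. Next, suppose that for some distinct $k,l\ne i$ there are basic relations
\begin{equation}\label{two}
\beta\xi_i+t\xi_k=0,\qquad c\xi_i+\xi_l=0,\qquad\text{with }\beta,t,c>0.
\end{equation}
Then put
$$\rho_i:=\frac1{t\big(\beta+t(c-1)\big)},$$
and put $\rho_i:=0$ if there are no such relations. This is well defined. Indeed, the remaining index $j$ satisfies $t\xi_j=(\beta+t(c-1))\xi_i$, so $\epsilon_{ij}<0$ and the set $\{k,l\}$ is determined. The roles of $k$ and $l$ can be exchanged only when $t=1$, and then the formula is symmetric. Finally, set
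$$\epsilon^\pm:=\sum_{i<j}\max(\pm\epsilon_{ij},0),\qquad\rho:=\sum_i\rho_i.$$

\begin{theorem}\label{limits}
The set $\Lambda$ consists exactly of the numbers
$$\sigma(\xi):=\frac{1-\epsilon^++\rho}{1+\epsilon^--\rho},$$
where $\xi$ runs through all limit types.
\end{theorem}

We say that subgroups of $\Z^4$ converge to a subgroup $R$ if their indicator functions converge pointwise to that of $R$. Every sequence of subgroups has a convergent subsequence. As $R$ is finitely generated, it is contained in all but finitely many terms. A sequence of types \textit{converges to} $\xi$ if the lattices $N$ converge to the group of relations $\{\nu:\sum\nu_i\xi_i=0\}$. Theorem \ref{limits} follows from the next two lemmas.

\begin{lemma}\label{compact}
Every sequence of non-rational types with $n\to\infty$ has a subsequence which converges to a limit type. Every limit type is the limit of such a sequence.
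\end{lemma}

\begin{proof}
Pass to a subsequence with $N\to R$. Put $\Gamma:=\Z^4/R$, and let $\xi_i$ be the image of $\ee_i$. For large $n$, the rule $\xi_i\mapsto\mu_i$ defines a homomorphism $\Gamma\to\Z/n$. It is eventually injective on any given finite set. This gives condition (1) of Definition \ref{deflim}, and shows that the torsion subgroup is cyclic of order dividing $n$. Reduction modulo $p$ gives the rest of condition (2).

Conversely, let $\xi$ be a limit type, with $\Gamma=\Z^d\oplus\Z/g$. Let $F\subset\Gamma\setminus\{0\}$ be a finite set containing all $\xi_i$ and all $\xi_i+\xi_j$. For each prime power $p^m$ exactly dividing $g$, take a homomorphism $\Gamma\to\Z/p$ as in condition (2). If it is nonzero on $\Z/g$, lift it to $\Z/p^m$. Otherwise lift it to $\Z/p^{m+1}$, sending a generator of $\Z/g$ to $p$. In both cases the lift sends the $\xi_i$ to units and is injective on the $p$-part of $\Z/g$.

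Choose also a homomorphism $\Gamma\to\Z$ which is nonzero on the elements of infinite order in $F$, and reduce it modulo a large prime. The product of all these maps is a homomorphism $\Gamma\to\Z/n$. It sends the $\xi_i$ to units and vanishes nowhere on $F$. Letting $F$ exhaust $\Gamma\setminus\{0\}$, we obtain the required sequence.
\end{proof}

\begin{lemma}\label{asym}
If a sequence of non-rational types converges to a limit type $\xi$, then
$$\frac{\Phi}{n}\to\epsilon^++\epsilon^-,\qquad\frac{K_S^2}n\to1-\epsilon^++\rho,\qquad\frac{e(S)}n\to1+\epsilon^--\rho\ \geq 1.$$
\end{lemma}

\begin{proof}
Note that $n\to\infty$. By Lemma \ref{invY}, Theorem \ref{B} and Corollary \ref{gap}, it is enough to show that
$$\frac{h_{ij}-\ell_{ij}}n\to\max(\epsilon_{ij},0),\qquad\frac{\ell_{ij}}n\to\max(-\epsilon_{ij},0),\qquad\frac{r_i}n\to\rho_i.$$

Consider the partial quotients $d_k$ of $q_{ij}/n$. Their product is at most $n$, so all of them except the largest add up to $O(\sqrt n\log n)$. If $\epsilon_{ij}=0$, then the largest is $o(n)$, by \eqref{conv}. Otherwise let $(x,y)$ be the basic relation with $y>0$. For large $n$ it is a primitive vector of $N_{ij}$. So $x=q_{ij}y-np$ with $\gcd(p,y)=1$, and
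$$\Big|\frac{q_{ij}}n-\frac py\Big|=\frac{|x|}{ny}<\frac1{2y^2}.$$
By Legendre's criterion $p/y$ is a convergent, so $(x,y)=(u_k,v_k)$ for some $k$. By \eqref{conv} we have $d_{k+1}=n|\epsilon_{ij}|+O(1)$, and $k+1$ is odd exactly when $\epsilon_{ij}>0$. The first two limits now follow from \eqref{evenodd}.

For the third limit, suppose first that $r_i\ge\delta n$ along a subsequence, with $\delta>0$. Take the last pair of the Stern--Brocot procedure, and say $s\ge t$. Going back through the pairs performs the subtractive Euclidean algorithm from $(s,t)$ to $(1,1)$. So $r_i\le s/t+t$. By \eqref{key} we have $t\le\sqrt n$, and hence $s\ge\delta n/2$ for large $n$. Using \eqref{key} again, we get $\beta+t(c-1)\le2/\delta$. Thus $\nu(B)=\beta\ee_i+t\ee_k$ and $\nu(C)=c\ee_i+\ee_l$ are constant along a further subsequence. They are relations for $\xi$, so $\rho_i>0$. This proves that $r_i/n\to0$ when $\rho_i=0$.

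Now suppose that \eqref{two} holds. Then $c\geq2$, and if $t=1$ we may assume $c\le\beta$. For large $n$ we have $q_{il}=c$. The vector $\beta\ee_i+t\ee_k$ is primitive in $N_{ik}$, so $b:=q_{ik}$ satisfies
$$\beta=bt-n(t-t'),\qquad0<t'\le t,\qquad\gcd(t,t')=1.$$
In particular $n-b\to\infty$. So $q_{ij}+b+c=n+1$, and $c$ is the least of these three numbers. With $u:=\beta+t(c-1)>\beta$, we obtain
$$I=\Big(\frac{t'}t-\frac u{tn},\ \frac{t'}t-\frac\beta{tn}\Big).$$
After a bounded number of steps, the right member of the pair is $t'/t$. From then on the mediants are $t'/t-1/(ts)$, where the denominator $s$ grows by $t$ at each step. The procedure stops as soon as $s>n/u$, because at that moment $s<n/\beta$. Hence $r_i=n/(tu)+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(b)]
Each of the two conditions forces $n\to\infty$. Indeed $\lambda(\mu)\le n$, the slopes are smaller than $1$, and there are finitely many types for each $n$. By Corollary \ref{gap}, the slope tends to $1$ if and only if $\Phi/n\to0$. By Lemmas \ref{compact} and \ref{asym}, this happens if and only if all $\epsilon_{ij}$ vanish for the limit of every convergent subsequence. That is equivalent to $\lambda(\mu)\to\infty$.
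\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(c)]
The set $\Lambda$ is closed by its definition, and $\Lambda\subset\Q$ by Theorem \ref{limits}. If $S$ is not of general type, then $K_S^2=0$. Otherwise Noether's inequality gives $5K_S^2\ge e(S)-36$. As $e(S)\ge n$, we get $\Lambda\subset\{0\}\cup[\frac15,1]$. The limit type $(1,1,1,-3)$ has $\sigma=0$. The limit type $(1,1,3,-5)$ has $\epsilon^+=\frac7{15}$, $\epsilon^-=\frac53$ and $\rho=0$, so $\sigma=\frac15$.

Let $\sigma_0$ be an accumulation point of $\Lambda$. Choose limit types with distinct values of $\sigma$ tending to $\sigma_0$, and whose relation groups converge to some $R$. These groups have rank at most $3$ and eventually contain $R$. If $R$ had rank $3$, they would lie between $R$ and its saturation, which leaves finitely many possibilities. So $R$ has rank at most $2$. Approximate each limit type by types and take a diagonal sequence. By Lemmas \ref{compact} and \ref{asym}, we get $\sigma_0=\sigma(\xi)$ for a limit type $\xi$ with relation group $R$.

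If all $\epsilon_{ij}$ vanish, then $\sigma_0=1$. Otherwise we may assume that $\xi_1,\xi_2$ have a basic relation $(x,y)$. Then $R\otimes\Q$ is spanned by $\one$ and $(x,y,0,0)$. If $x\ne y$, no other pair has a relation. If $x=y$, then $|x|\ge2$, and the only other pair with a relation is $\xi_3,\xi_4$, with basic relation $(x,x)$. In both cases $\rho=0$. So $\sigma_0$ equals
$$1-\frac1{xy}\quad(xy>0,\ x\ne y),\qquad1-\frac1{1+|xy|}\quad(xy<0),\qquad1-\frac2{x^2}\quad(x=y).$$
All these numbers are in the stated list.

Conversely, fix $k\ge2$, and let $p$ be a large prime. Consider the limit types
$$\big(p,\,-kp,\,1,\,(k-1)p-1\big)\ \text{ in }\Z,\qquad\big((1,0),\,(-1,1),\,(p,0),\,(-p,-1)\big)\ \text{ in }\Z\oplus\Z/k .$$
For the second one, the projection to $\Z$ provides the homomorphisms in Definition \ref{deflim}(2). In neither of them is an entry a negative multiple of another, so $\rho=0$. The first has $\epsilon_{12}=1/k$, and the second has $\epsilon_{12}=\epsilon_{34}=1/k^2$. All the other $\epsilon_{ij}$ are nonzero and tend to $0$ as $p\to\infty$. Hence $\sigma$ tends to $1-1/k$ and to $1-2/k^2$ respectively, strictly from below. These numbers are therefore accumulation points of $\Lambda$, and so is their limit $1$.
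\end{proof}

\begin{thebibliography}{BHPV04}

\bibitem[ABH22]{ABH22}
C. Aistleitner, B. Borda, and M. Hauke,
\emph{On the distribution of partial quotients of reduced fractions with fixed denominator},
arXiv:2210.14095.

\bibitem[BHPV04]{BHPV04}
W. P. Barth, K. Hulek, C. A. M. Peters, and A. Van de Ven,
\emph{Compact complex surfaces},
second edition, Springer-Verlag, Berlin, 2004.

\bibitem[Bat20]{Bat20}
V. V. Batyrev,
\emph{Canonical models of toric hypersurfaces},
arXiv:2008.05814.

\bibitem[Boh24]{Boh24}
M. Bohnert,
\emph{Lattice 3-polytopes of lattice width 2 and corresponding toric hypersurfaces},
arXiv:2412.17545.

\bibitem[GKP94]{GKP94}
R. L. Graham, D. E. Knuth, and O. Patashnik,
\emph{Concrete mathematics},
second edition, Addison-Wesley, 1994.

\bibitem[Hei12]{Hei12}
B. Heijne,
\emph{The maximal rank of elliptic Delsarte surfaces},
Math. Comp. 81 (2012); arXiv:1011.2340.

\bibitem[Kho77]{Kho77}
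A. G. Khovanskii,
\emph{Newton polyhedra and toroidal varieties},
Funct. Anal. Appl. 11 (1977), 289--296.

\bibitem[Kho78]{Kho78}
A. G. Khovanskii,
\emph{Newton polyhedra and the genus of complete intersections},
Funct. Anal. Appl. 12 (1978), 38--46.

\bibitem[Ko08]{Ko08}
J. Koll\'ar,
\emph{Is there a topological Bogomolov--Miyaoka--Yau inequality?},
Pure Appl. Math. Q. 4 (2008), no. 2, 203--236.

\bibitem[PP07]{PP07}
P. Popescu-Pampu,
\emph{The geometry of continued fractions and the topology of surface singularities},
Adv. Stud. Pure Math. 46 (2007), 119--195.

\bibitem[Rab89]{Rab89}
S. Rabinowitz,
\emph{A census of convex lattice polygons with at most one interior lattice point},
Ars Combin. 28 (1989), 83--96.

\bibitem[Urz10]{Urz10}
G. Urz\'ua,
\emph{Arrangements of curves and algebraic surfaces},
J. Algebraic Geom. 19 (2010), 335--365.

\bibitem[Urz15]{Urz15}
G. Urz\'ua (with an appendix by R. Codorniu),
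\emph{Chern slopes of surfaces of general type in positive characteristic},
arXiv:1509.05260.

\bibitem[UY18]{UY18}
G. Urz\'ua and J. I. Y\'a\~nez,
\emph{Characterization of Koll\'ar surfaces},
Algebra Number Theory 12 (2018), no. 5; arXiv:1612.01960.

\end{thebibliography}
\end{document}
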